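\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tunneling between the Surface Waves of an Annular Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the coupling between the inner and outer surface waves of an annular Bose-Einstein condensate from the full Bogoliubov-de Gennes equations. In the Thomas-Fermi limit, for angular momenta $1\ll m=O(\mu^{2/3})$, we prove that the coupling is proportional to $(R_1/R_2)^m$, where $R_1$ and $R_2$ are the inner and outer radii, and we find its prefactor. Away from resonances an inner surface wave is a normal mode by itself. The population oscillation proposed by Woo and Son is therefore not enforced by topology. At a resonance it does occur, and obeys a Rabi law with an exponentially long period. For a harmonic ring in the hydrodynamic range, resonances arise exactly when $R_2/R_1$ is a ratio of odd integers.
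\end{abstract}

\maketitle

A ring trap gives an atomic Bose-Einstein condensate (BEC) properties that a disk lacks. The best known is the persistent current~\cite{Ryu,Ramanathan}. A flat ring also has two free surfaces. The waves on these surfaces are the precursors of vortices entering or leaving the gas, so it matters whether a wave can be driven on one surface without disturbing the other.

Waves on a single surface were described hydrodynamically by Al Khawaja, Pethick and Smith~\cite{AKPS}, and with the Bogoliubov-de Gennes (BdG) equations by Anglin~\cite{Anglin}. The underlying Painlev\'e boundary layer has been justified rigorously~\cite{Gallo,Karali}. For an annulus, whose hydrodynamic modes were studied in Ref.~\cite{Cozzini}, there are two pictures. Woo and Son~\cite{Woo} concluded from numerical work that topology forces every inner wave to be accompanied by an outer one, so that population oscillates between the surfaces whatever the thickness. Dubessy {\it et al.}~\cite{Dubessy} computed separate inner and outer branches, and Sun {\it et al.}~\cite{Sun} found separate hydrodynamic branches in shells. The analytical models in the last two works treat each surface alone. The coupling between the surfaces, which decides between the two pictures, has to our knowledge not been calculated.

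In this Letter we calculate it, with proof, for a general ring trap. The result extends from hydrodynamic wavelengths down to the thickness of the boundary layer, where the Landau critical velocity is set~\cite{Anglin,Dubessy}. The last step of the proof uses the interaction matrix of Helffer and Sj\"ostrand~\cite{HS}. The main work is to obtain the exact tail of a two-component mode, uniformly as the quantum pressure vanishes. Slow transfer between separated trapping regions is also known for topographic waves in fluids~\cite{Jansons}.

We write the planar Gross-Pitaevskii equation as
\begin{equation}
2i\eps\,\partial_t\psi=\left(-\eps^2\nabla^2-a(r)+|\psi|^2\right)\psi ,\qquad a=(\mu-V_{\rm tr})/\mu .
\end{equation}
We assume that $a$ is locally Lipschitz, tends to $-\infty$, is positive on $(R_1,R_2)$ with $R_1>0$, and is negative off $[R_1,R_2]$. Near $[R_1,R_2]$ it is $C^2$, with $F_i=|a'(R_i)|>0$. The harmonic ring of Ref.~\cite{Woo} is
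\[
a=1-(r-r_0)^2,\qquad R_{1,2}=r_0\mp1,\qquad \eps=\hbar\omega_{xy}/2\mu ,
\]
with time in units of $\omega_{xy}^{-1}$ and length in units of the Thomas-Fermi half-width. Let $f(r)>0$ be the ground state, which is unique~\cite{BO}. For angular momentum $m\ge1$ put
\[
x=m\ln r,\quad w=r^2,\quad \alpha=ma,\quad y=\sqrt m\,f,\quad \rho=y^2,\quad \tau^2=\eps^2m^3/2 .
\]
Primes now denote $d/dx$. The equation for $f$ reads $U:=y''/y=w(\rho-\alpha)/2\tau^2$. Take the perturbation $\delta\psi={\rm Re}(\tau qe^{im\theta})+i\,{\rm Im}(pe^{im\theta})$, with $Y=(p,q)\propto e^{-i\omega t}$. The BdG equations become, without approximation,
\begin{equation}\label{bdg}
Hp=Ewq,\qquad \tau^2Hq+w\rho q=Ewp,\qquad H=-\partial_x^2+1+U,\quad E=\omega\sqrt{2/m}.
\end{equation}
The excitation energy is proportional to
\begin{equation}\label{norm}
\|Y\|^2=A(p)+\tau^2A(q)+\int w\rho|q|^2dx,\qquad
A(p)=\int\rho\left(|(p/y)'|^2+|p/y|^2\right)dx .
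\end{equation}
The integrand is nonnegative, so the share of energy in any region is well defined. Integration by parts gives $A(p)=\int(|p'|^2+(1+U)|p|^2)dx$.

On the Hilbert space with norm (\ref{norm}), define $K$ by $\langle Y,K\tilde Y\rangle=\int w(\bar p\tilde q+\bar q\tilde p)dx$. It is self-adjoint and injective, and it is compact because $a\to-\infty$. Equation (\ref{bdg}) is $Y=EKY$. The linearized dynamics is the unitary flow $i\partial_tY=\sqrt{m/2}\,K^{-1}Y$. We take eigenvectors real and normalized, and number the positive frequencies $\omega_0\le\omega_1\le\cdots$.

The {\it edge problem} with parameter $\sigma\ge0$ is Eq.~(\ref{bdg}) with $(x,w,\alpha,\tau,E)$ replaced by $(\xi,1,\xi,\sigma,\lambda)$. For $\sigma>0$ it is posed on $J=\mathbb R$, and $y$ is the unique solution~\cite{HM} of
\begin{equation}\label{PII}
2\sigma^2y''=(y^2-\xi)y,\qquad y(-\infty)=0,\qquad y\sim\sqrt\xi\ \ (\xi\to+\infty).
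\end{equation}
This is Anglin's problem. For $\sigma=0$ it is posed on $J=(0,\infty)$, with $y=\sqrt\xi$. We show below that its positive eigenvalues $\lambda_0(\sigma)<\lambda_1(\sigma)<\cdots$ are simple and that, with a suitable sign, the normalized eigenvectors satisfy
\begin{equation}\label{edgetail}
p\sim c_j(\sigma)\,\xi^{\lambda_j^2/2}e^{-\xi},\qquad q=O(p/\xi),\qquad c_j(\sigma)>0\qquad(\xi\to\infty).
\end{equation}
For $\sigma=0$, the function $\phi=p/y$ solves $-(\xi\phi')'+\xi\phi=\lambda^2\phi$, and $q=\lambda p/\xi$. The solutions are the Laguerre modes~\cite{AKPS} $\phi=(-1)^je^{-\xi}L_j(2\xi)/\lambda_j$, so
\begin{equation}\label{laguerre}
\lambda_j(0)^2=2j+1,\qquad c_j(0)=\frac{2^j}{j!\sqrt{2j+1}} .
\end{equation}

All limits below are taken as
\begin{equation}\label{regime}
\eps\to0,\qquad m\to\infty,\qquad \tau\to\tau_*\in[0,\infty),
\end{equation}
with mode indices fixed. The trap may depend continuously on a parameter, such as $r_0$, that converges at the same time, provided the assumptions on $a$ hold uniformly. The limiting trap defines the inner ($i=1$) and outer ($i=2$) levels
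\[
{\cal E}_{i,j}=\sqrt{F_i/R_i}\;\lambda_j(\sigma_i),\qquad \sigma_i=\tau_*/\sqrt{F_iR_i^3}.
\]

Put $L=\ln(R_2/R_1)$ and $h=(R_1/R_2)^m$, and fix $0<\gamma<L/4$. To define a wave on one surface, we remove the other surface with a wall. Let $Y_1$ be the $j$th mode under the constraint $p=q=0$ for $r\ge R_2e^{-\gamma}$. Let $Y_2$ be the $k$th mode under the constraint $p=q=0$ for $r\le R_1e^{\gamma}$. Call their frequencies $\Omega_1$ and $\Omega_2$. Release $Y_1$ at $t=0$ in the annulus without walls, and let $S(t)$ be the share of its energy in $r>\sqrt{R_1R_2}$.

\medskip\noindent{\bf Theorem.} {\it
(a) For each $n$, $\omega_n\sqrt{2/m}$ converges to the $n$th member of the combined list $\{{\cal E}_{1,j}\}\cup\{{\cal E}_{2,k}\}$, ordered increasingly with multiplicity.

(b) Suppose that ${\cal E}_{1,j}$ is not an outer level. Then the corresponding normal mode is an inner surface wave: for each $r\in(R_1,R_2)$, the share of its energy beyond radius $r$ is $(R_1/r)^{2m+o(m)}$. Also $\sup_tS(t)\le h^{1-o(1)}$. Likewise, a nonresonant outer mode has the share $(r/R_2)^{2m+o(m)}$ inside radius $r$.

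(c) Suppose that ${\cal E}_{1,j}={\cal E}_{2,k}$. Then the modes $n=j+k$ and $n=j+k+1$ are split by
\begin{equation}\label{gap}
\Delta\omega=(1+o(1))\sqrt{(\Omega_1-\Omega_2)^2+4T^2},
\end{equation}
and, uniformly in $t$,
\begin{equation}\label{rabi}
S(t)=(1+o(1))\left(\frac{2T}{\Delta\omega}\right)^2\sin^2\frac{\Delta\omega\,t}{2}+O(h^{1/3}).
\end{equation}
The coupling is
\begin{equation}\label{T}
T=2\omega\,c_j(\sigma_1)\,c_k(\sigma_2)\,m^{\nu_1+\nu_2}\,e^{\beta I}\left(\frac{R_1}{R_2}\right)^m ,
\end{equation}
where $\omega=(\Omega_1+\Omega_2)/2$, $\beta=\omega^2/m$, $\nu_i=\beta R_i/F_i$, and
\[
I=\lim_{s\to0^+}\left[\int_{R_1e^s}^{R_2e^{-s}}\frac{r\,dr}{a(r)}+\left(\frac{R_1}{F_1}+\frac{R_2}{F_2}\right)\ln s\right].
\]}

In the proof, $C$ denotes constants independent of $\eps$ and $m$, and $\tO(X)$ means a quantity bounded by $m^CX$. The surfaces lie at $x_i=m\ln R_i$, and $D$ is the distance from $x$ to the nearer one. The inward coordinate at a surface is $\xi=x-x_1$ or $\xi=x_2-x$. The boundary layer has width $\ell=m\eps^{2/3}=(2\tau^2)^{1/3}$, which stays bounded.

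First we control the ground state. Bounds of this kind are familiar~\cite{Gallo,Karali}, and we prove the ones we need.

\medskip\noindent{\bf Lemma 1.} {\it With $\alpha_+=\max(\alpha,0)$,
\[
|\rho-\alpha_+|\le C\ell\ \text{ on }\mathbb R,\qquad
\rho\ge C^{-1}(D+\ell)\ \text{ on }[x_1-2\ell,x_2+2\ell],\qquad
|U|\le CD^{-2}\ \text{ on }(x_1,x_2).
\]
At surface $i$, $\rho/(F_iR_i)$ converges to the edge density $y^2$ with $\sigma=\sigma_i$, uniformly on compact subsets of $J$.}

\smallskip\noindent{\it Proof.}
We work in the original plane. Let $\delta=\eps^{2/3}$, and let $d$ be the distance to the nearer surface. On a disk $|z|<\delta$ about any point, put $g=f^2-\max a_+$. Where $g>0$ we have $\eps^2\nabla^2g\ge2g^2$. Comparison with $12\eps^2\delta^2/(\delta^2-|z|^2)^2$ gives $g\le12\delta$ at the center.

Suppose next that the disk lies in the annulus. Let $u$ be its first Dirichlet eigenfunction, with maximum $1$ and eigenvalue $\kappa_0/\delta^2$. Then $(\min a-\kappa_0\delta)_+^{1/2}u$ is a subsolution, so $f^2\ge a-C\delta$ at the center. Together these bounds give $|f^2-a_+|\le C\delta$ everywhere.

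It follows that $f^2\ge C^{-1}d$ in the annulus once $d/\delta$ is large. Within any fixed multiple of $\delta$ from a surface, $\nabla^2f=O(\delta^{-2})f$. Harnack's inequality gives $f^2\ge C^{-1}\delta$ there, which proves the second bound.

In the annulus, $v=f-\sqrt a$ solves
\[
-\eps^2\nabla^2v+f(f+\sqrt a)\,v=\eps^2\nabla^2\sqrt a .
\]
Take a disk of radius $d/2$ about a point with $d\ge\delta$. On it the potential is at least $C^{-1}d$, the right side is $O(\eps^2d^{-3/2})$, and $v=O(\delta d^{-1/2})$. The maximum principle gives, at the center,
\[
|v|\le C\eps^2d^{-5/2}+C\delta d^{-1/2}e^{-(d/\delta)^{3/2}/C}\le C\eps^2d^{-5/2}.
\]
Hence $|f^2-a|\le C\eps^2/d^2$. For $d<\delta$ this follows from the first bound. It is the stated bound on $U$.

If $\tau_*=0$, convergence follows from the first bound. If $\tau_*>0$, the equation for $y$ gives local compactness. Every limit solves the differential equation in (\ref{PII}), has $y\sim\sqrt\xi$, and is bounded for $\xi<0$. There $y''\ge|\xi|y/2\sigma^2$, so $y(-\infty)=0$. Uniqueness~\cite{HM} identifies the limit. $\square$

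\medskip
Next we separate the two surfaces. At surface $i$, rescale $\rho\to\rho/(F_iR_i)$ and $q\to\sqrt{F_iR_i^3}\,q$. In the limit, the norm (\ref{norm}) becomes the edge norm and $K$ becomes $\sqrt{R_i/F_i}$ times the edge operator. Let $K_\infty$ be the direct sum of these two operators.

\medskip\noindent{\bf Lemma 2.} {\it Each positive eigenvalue of $K$, counted from the top, converges to the corresponding eigenvalue of $K_\infty$. Along subsequences, the rescaled eigenvectors converge to normalized eigenvectors of $K_\infty$. The convergence is locally uniform for $p$ and locally in $L^2$ for $q$. With a wall, the same holds for the one remaining surface.}

\smallskip\noindent{\it Proof.}
Let $\|Y\|\le1$ and $\phi=p/y$. We first show that $\int w|pq|$ comes only from compact subsets of $J$ at the two surfaces.

Inside the annulus, $\int p^2\le1$, $\int w\rho q^2\le1$ and Lemma 1 give $\int_{D>\Lambda}w|pq|\le C\Lambda^{-1/2}$.

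For $-2\ell\le\xi\le1$, integrate $\phi'$ starting from the interval $[1,2]$. The lower bound on $\rho$ gives
\[
\phi(\xi)^2\le C\ln\left[2+1/(|\xi|+\ell)\right].
\]
Thus $\int_{-2\ell}^{s}w|pq|\,d\xi\le C(\int_{-2\ell}^s\phi^2d\xi)^{1/2}$, which vanishes as $s,\ell\to0$. Over the interval $-2\ell<\xi<-\ell$ we also get $\int p^2\le C\ell^2\ln(2+1/\ell)$ and $\int q^2\le C/\ell$.

Let $\chi$ rise from $0$ at $\xi=-\ell$ to $1$ for $\xi\le-2\ell$, with $|\chi'|\le C/\ell$. Outside the annulus $U\ge w|\alpha|/\ell^3$. The two expressions for $A$ therefore give
\[
\int w|\alpha|\chi^2p^2\le\ell^3A(\chi p)\le C\ell^3\ln(2+1/\ell),\qquad
\int w|\alpha|\chi^2q^2\le\ell^3A(\chi q)\le C .
\]
Since $|\alpha|\ge C^{-1}\min(D,m)$, the region $\xi<-\Lambda$ contributes at most $C\Lambda^{-1}[\ell^3\ln(2+1/\ell)]^{1/2}$ when $2\ell\le\Lambda\le m$. This is small for large $\Lambda$ if $\tau_*>0$, and for $\Lambda=2\ell$ if $\tau_*=0$.

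On compact subsets of $J$, $\phi$ is bounded in $H^1$ and $q$ is bounded in $L^2$. Hence every bounded sequence $Y$ has a subsequence with a local weak limit $Y_\infty$ at the two surfaces, such that
\begin{equation}\label{compact}
\|Y_\infty\|\le\liminf\|Y\|,\qquad \langle Y,KY\rangle\to\langle Y_\infty,K_\infty Y_\infty\rangle .
\end{equation}
In particular $\|K\|\le C$. The same estimates, applied to the edge problem, show that $K_\infty$ is compact.

Pairs for which $(p/y,q/y)$ is smooth and compactly supported in $J$ are dense in the edge space. This follows by cutting off, with a logarithmic cutoff at $\xi=0$ when $\sigma=0$. Use the same functions $(p/y,q/y)$ in the annulus. By Lemma 1, both their norms and the form of $K$ converge. The min-max principle then shows that the lower limit of the $n$th eigenvalue of $K$ is at least the $n$th eigenvalue of $K_\infty$.

Conversely, take an eigenvector $Y=EKY$. Testing against these pairs gives $Y_\infty=E_\infty K_\infty Y_\infty$. By (\ref{compact}),
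\[
\|Y_\infty\|^2=\lim E\langle Y,KY\rangle=1 .
\]
Polarization shows that orthogonality is also preserved. The first $n+1$ eigenvectors thus give $n+1$ orthonormal limiting eigenvectors, which proves the reverse inequality. Weak convergence together with convergence of the norms gives the stated strong convergence. A wall only removes one surface from the argument. $\square$

\medskip
Now we follow a wave across the bulk. The key fact is that Eq.~(\ref{bdg}) obeys a maximum principle there, however small $\tau$ is.

\medskip\noindent{\bf Lemma 3.} {\it Let $E$ lie in a compact subset of $(0,\infty)$. Let $[x_0,x_b]\subset(x_1,x_2)$, with $D\ge\Lambda$ on this interval and $\Lambda$ a sufficiently large constant. Let $Y$ solve (\ref{bdg}) there, with $Y(x_0)=(p_0,q_0)$ and $Y(x_b)=0$. Put
\[
P(x)=\exp\left[-(x-x_0)+\frac{E^2}{2}\int_{x_0}^x\frac{w}{\alpha}\,dx\right].
\]
Then, with $C$ independent of $\Lambda$,
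\begin{align}
|p-p_0P|&\le C\left(|q_0|+|p_0|/\Lambda\right)P+C|p_0|P(x_b),\label{ptail}\\
|q|&\le C\left(|p_0|+|q_0|\right)\left[P/\alpha+e^{-2(x-x_0)}+P(x_b)\right].\label{qtail}
\end{align}
The same holds for decaying solutions of the edge problem with $\sigma>0$, taking $x_b=\infty$ and $P(x_b)=0$.}

\smallskip\noindent{\it Proof.}
On this interval $\alpha$ is comparable to $D$, so $\int\alpha^{-2}\le C/\Lambda$. The functions $w$, $1/w$ and $\alpha'$ are bounded, and $w',\alpha''=O(1/\alpha)$. By Lemma 1, $U$ and $\rho-\alpha$ are $O(\alpha^{-2})$. The edge problem inherits these bounds. Write
\[
{\cal L}Y=\left(Hp-Ewq,\ \ \tau^2Hq+w\rho q-Ewp\right),\qquad b=E\max w ,
\]
and read inequalities componentwise.

The constant pair $G=(1,1/2b)$ has ${\cal L}G>0$ for large $\Lambda$. Consequently, if ${\cal L}Y\ge0$ and $Y\ge0$ at both ends, then $Y\ge0$. Otherwise take the least $s>0$ with $Y+sG\ge0$. One component of $Y+sG$ has an interior zero minimum. That component of ${\cal L}(Y+sG)$ is then nonpositive, a contradiction.

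Define $B_\pm=(P_\pm,Q_\pm)$ by
\[
P_\pm=P\exp\left(\pm M\int_{x_0}^x\alpha^{-2}dx\right),\qquad Q_\pm=\frac{EP_\pm}{\alpha}\left(1\pm\frac1\alpha\right).
\]
With $g=E^2w/2\alpha\pm M/\alpha^2$ we have $HP_\pm=(2g+U-g^2-g')P_\pm$. Also $HQ_\pm=O(P_\pm/\alpha^2)$. Substitution gives, uniformly for $M\le\alpha$,
\[
{\cal L}B_\pm=P_\pm\left(\frac{\pm2M+O(1)}{\alpha^2},\ \ \frac{\pm Ew+O(1/\alpha)}{\alpha}\right).
\]
Fix $M$ large and then take $\Lambda$ large. Then ${\cal L}B_+\ge0\ge{\cal L}B_-$, and $P_\pm=P[1+O(1/\Lambda)]$.

One more supersolution absorbs the boundary value of $q$. For $Z_0=(-b,1)e^{-2(x-x_0)}$,
\[
{\cal L}Z_0=e^{-2(x-x_0)}\left((3-U)b-Ew,\ \ w\rho-\tau^2(3-U)+Ewb\right)\ge0 .
\]
So $Z=Z_0+bB_+$ satisfies ${\cal L}Z\ge0$, $Z\ge0$ and $Z(x_0)\ge(0,1)$. We may assume $p_0\ge0$. Put $\kappa=|q_0|+p_0Q_-(x_0)$. The inequalities
\[
p_0B_--\kappa Z-Cp_0P(x_b)G\ \le\ Y\ \le\ p_0B_++\kappa Z
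\]
hold at both ends, and therefore throughout. Since $Q_-(x_0)=O(1/\Lambda)$, they give (\ref{ptail}) and (\ref{qtail}). $\square$

\medskip
We can now prove (\ref{edgetail}) for $\sigma>0$. An edge eigenvector is in $H^1$ near $+\infty$, so it decays. With $\nu=\lambda^2/2$, Lemma 3 gives $p=O(\xi^\nu e^{-\xi})$ and $q=O(\xi^{\nu-1}e^{-\xi})$. Apply (\ref{ptail}) again with the starting point tending to infinity. It shows that $p\,\xi^{-\nu}e^{\xi}$ is Cauchy, with some limit $c$. We claim that $c\ne0$.

Suppose first that $pq\ge0$ at some large $\xi$. After a change of sign, the maximum principle gives $p,q\ge0$ from that point on. Neither function can vanish on an interval, since then both would. So both are positive at some later point. Comparison with a small multiple of $B_-$ gives $c>0$.

In the remaining case we may assume that $\phi=p/y$ and $\zeta=-q/y$ are positive for all large $\xi$. We exclude this by a sign argument of the type used by Leighton and Nehari~\cite{LN}. The equations are
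\[
(y^2\phi')'=y^2(\phi+\lambda\zeta),\qquad \sigma^2(y^2\zeta')'=y^2\left[(\sigma^2+y^2)\zeta+\lambda\phi\right].
\]
Decay at $+\infty$ forces $\phi',\zeta'<0$ for large $\xi$. The equations preserve all four signs as $\xi$ decreases, and $y^2\phi'$ becomes more negative. Since $y$ is bounded near $-\infty$, this gives $\int y^2\phi'^2=\infty$, which is impossible.

Thus $c$ is a linear functional on the eigenspace with trivial kernel. This proves both (\ref{edgetail}) and the simplicity of the eigenvalues.

\medskip\noindent{\it Proof of the Theorem.}
Part (a) is Lemma 2. Write $E_i=\Omega_i\sqrt{2/m}$. By Lemma 2 and simplicity, we can choose the signs so that $Y_1$ and $Y_2$ converge to the edge modes (\ref{edgetail}).

We first find the tail of $Y_1=(p_1,q_1)$. Choose $x_0-x_1\in[\Lambda,\Lambda+1]$ so that $q_1(x_0)^2$ is at most the mean of $q_1^2$ over that interval. By Lemma 2 and (\ref{edgetail}), $\limsup|q_0|/p_0\le C/\Lambda$. Apply Lemma 3 with the wall at $x_b=x_2-\gamma m$. Take the limit (\ref{regime}), and afterwards let $\Lambda\to\infty$. Uniformly for $r$ in compact subsets of $(R_1,R_2e^{-\gamma})$, we get
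\begin{equation}\label{tail}
p_1=(1+o(1))\,c_j(\sigma_1)\,m^{\beta_1R_1/F_1}e^{\beta_1I_1(r)}e^{-(x-x_1)},\qquad q_1=O(p_1/m).
\end{equation}
Here $\beta_1=E_1^2/2$, and we used $w\,dx/\alpha=r\,dr/a$ to write
\[
I_1(r)=\lim_{s\to0^+}\left[\int_{R_1e^s}^{r}\frac{r\,dr}{a}+\frac{R_1}{F_1}\ln s\right].
\]
In the same region, Eq.~(\ref{bdg}) gives $p_1''=(1+o(1))p_1$ and $\tau^2q_1''=O(p_1)$. Interpolating on intervals of length $1$ and $\tau$, respectively, gives
\begin{equation}\label{deriv}
p_1'=-(1+o(1))p_1,\qquad \tau q_1'=O(p_1).
\end{equation}

Lemma 3 also gives $|p_1|+|q_1|=\tO(e^{-(x-x_1)})$ on all of $[x_0,x_b]$. Testing the equation against $\chi^2Y_1$, for a cutoff $\chi$, yields
\[
\|\chi Y_1\|^2=2E_1\int w\chi^2p_1q_1+\int\chi'^2(p_1^2+\tau^2q_1^2).
\]
So the energy of $Y_1$ beyond a point $x$ of the bulk is $\tO(e^{-2(x-x_1)})$. By (\ref{tail}) it is at least $C^{-1}e^{-2(x-x_1)}$ in the region where (\ref{tail}) holds. The mirror statements hold for $Y_2$.

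Let $\chi$ rise from $0$ at $x_b-1$ to $1$ for $x\ge x_b$. For any $X$, the pair $(1-\chi)X$ satisfies the wall constraint. Hence $\langle X,(1-E_1K)Y_1\rangle=\langle\chi X,(1-E_1K)Y_1\rangle$, which involves $Y_1$ only on $[x_b-1,x_b]$. Since $\|\chi X\|\le C\|X\|$, and likewise for $Y_2$,
\begin{equation}\label{resid}
\|(1-E_iK)Y_i\|=\tO(\eta),\qquad \eta=e^{-m(L-\gamma)} .
\end{equation}

In case (b), part (a) gives a single eigenvalue of $K$ near $1/{\cal E}_{1,j}$, at a distance bounded below from the rest of the spectrum. By (\ref{resid}) and the spectral theorem, its eigenvector differs from $\pm Y_1$ by $\tO(\eta)$. For a given $r$, choose $\gamma$ so that $r<R_2e^{-\gamma}$. The error is then exponentially smaller than the tail of $Y_1$ at $r$, and the stated share follows. By unitarity, the released wave stays within $\tO(\eta)$ of a phase times $Y_1$. Thus $S(t)=\tO(h)$. The outer case is symmetric.

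In case (c), there are $j+k$ levels below the resonant pair. Let $\Pi$ be the spectral projection of $K$ onto that pair. Then $\|(1-\Pi)Y_i\|=\tO(\eta)$. Replacing $Y_i$ by $\Pi Y_i$ therefore changes inner products and matrix elements of $K$ by $\tO(\eta^2)$. The tail bounds show that $s=\langle Y_1,Y_2\rangle$ and $K_{12}=\langle Y_1,KY_2\rangle$ are $\tO(h)$. Orthonormalize $\Pi Y_1$ and $\Pi Y_2$ symmetrically. In the resulting basis $\hat Y_i=Y_i+\tO(\eta)$, up to errors $\tO(\eta^2)$, the operator $K$ has diagonal entries $1/E_i$ and off-diagonal entry
\begin{equation}\label{off}
K_{12}-\tfrac12s\left(E_1^{-1}+E_2^{-1}\right).
\end{equation}

Split the integral $K_{12}=K_<+K_>$ at the midpoint $x_c=(x_1+x_2)/2$. Both parts are $\tO(h)$. Integrate $s$ by parts, using the equation for $Y_1$ on $x<x_c$ and the equation for $Y_2$ on $x>x_c$. This gives
\[
s=E_1K_<+E_2K_>-W,\qquad W=\left[p_1p_2'-p_1'p_2+\tau^2(q_1q_2'-q_1'q_2)\right]_{x=x_c}.
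\]
So (\ref{off}) equals $\frac12W(E_1^{-1}+E_2^{-1})+\tO(h|E_1-E_2|)$. By (\ref{tail}) and (\ref{deriv}), $W=(2+o(1))\,p_1(x_c)p_2(x_c)$.

If $|\Omega_1-\Omega_2|\le1$, then $(\beta_i-\beta)\ln m\to0$. Multiplying the two tails then gives $\omega W=(1+o(1))T$. If $|\Omega_1-\Omega_2|>1$, both $\omega W$ and $T$ are $\tO(h|\Omega_1-\Omega_2|)$. Moreover $\tO(\eta^2)=o(T)$, because $\gamma<L/4$ and $T\ge C^{-1}h$. In either case, the generator $\sqrt{m/2}\,K^{-1}$ on the range of $\Pi$ is
\begin{equation}\label{matrix}
\begin{pmatrix}\Omega_1+o(T)&-T'\\-T'&\Omega_2+o(T)\end{pmatrix},\qquad T'=(1+o(1))T+\tO(h|\Omega_1-\Omega_2|).
\end{equation}
Its eigenvalues give (\ref{gap}).

Starting from $\hat Y_1$, the amplitude on $\hat Y_2$ has modulus exactly $(2|T'|/\Delta\omega)|\sin(\Delta\omega\,t/2)|$. Each $\hat Y_i$ has norm $\tO(h^{1/2})$ on the far side of $x_c$. The difference $Y_1-\hat Y_1$ keeps its norm $\tO(\eta)$ for all time. This proves (\ref{rabi}). $\square$

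\medskip
The confinement is not limited to single modes. Take any inner disturbance for which $(p/y,q/y)$ is a fixed smooth function of $\xi$, compactly supported in $J$. {\it For every $\kappa<1$, its share of energy in $r>\sqrt{R_1R_2}$ is $o(1)$ uniformly for $0\le t\le(R_2/R_1)^{\kappa m}$. If no inner level equals an outer level, this holds uniformly for all $t$.}

To see this, expand the limiting profile in the edge eigenvectors $(p,\pm q)$, which are complete. By Lemma 2, the disturbance is a finite combination of the corresponding wall modes, plus a remainder whose limiting norm is as small as we wish. The flow preserves the norm of the remainder. Each wall mode obeys either (b) or (\ref{rabi}), and the latter gives $S(t)\le(1+o(1))T^2t^2+o(1)$ with $T=\tO(h)$.

Finally, consider the harmonic ring in the hydrodynamic range $\tau_*=0$. By (\ref{laguerre}), the inner frequencies satisfy $\omega^2\sim(2j+1)m/R_1$ and the outer ones $\omega^2\sim(2k+1)m/R_2$. They are resonant exactly when
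\begin{equation}\label{odd}
\frac{R_2}{R_1}=\frac{2k+1}{2j+1}.
\end{equation}
In particular, the fundamental inner wave is a normal mode by itself unless $R_2/R_1=3,5,7,\ldots$. Its branch index $n$ is the number of positive odd integers below $R_2/R_1$. The branch $n=0$ is always an outer wave, as Woo and Son observed.

At fixed $\eps$ and $m$, the frequencies $\Omega_i$ are continuous in $r_0$, since the unique ground state is. By Lemma 2, $\Omega_1-\Omega_2$ has opposite signs on the two sides of (\ref{odd}) in the limit. So there are radii $r_0$, converging to the resonant value, at which $\Omega_1=\Omega_2$. At these radii the transfer is asymptotically complete, with period $(1+o(1))\pi/T$. Partial fractions give $I=\sum_i(R_i/2)\ln(2/R_i)$, so the gap at the avoided crossing is
\begin{equation}\label{harm}
\frac{\Delta\omega}{\omega}=(1+o(1))\,\frac{2\,(4m/R_1)^{\nu_1}(4m/R_2)^{\nu_2}}{j!\,k!\,\sqrt{(2j+1)(2k+1)}}\left(\frac{R_1}{R_2}\right)^m .
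\end{equation}
Here $\nu_i=\omega^2R_i/2m$, so $\nu_1\to j+\frac12$ and $\nu_2\to k+\frac12$. As a check, set $j=k=0$ and let $r_0\to\infty$ formally at fixed wave number $Q=m/r_0$. Then (\ref{harm}) becomes $8Qe^{-2Q}$. This is the classical splitting for the oblate spheroidal equation~\cite{MS}, which governs a straight channel.

These results also account for the mode shapes in Ref.~\cite{Woo}. At the first resonance, $R_2/R_1=3$ and $(j,k)=(0,1)$. At zero detuning, Eq.~(\ref{matrix}) gives the modes $(Y_1+Y_2)/\sqrt2$ for $n=1$ and $(Y_1-Y_2)/\sqrt2$ for $n=2$, up to $o(1)$. The $j$th Laguerre mode has sign $(-1)^j$ at its surface. So the two surfaces move out of phase for $n=1$ and in phase for $n=2$, which is the pattern reported there. The mixed modes displayed in that work have $m=3$, and we do not dispute simulations at such small $m$. What fails is the general claim that topology requires the mixing. The vortex dipoles described there reflect the vanishing total winding number in the hole. A weak inner wave meets that condition by itself, without any outer wave.

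In summary, the two surfaces of an annular BEC communicate by tunneling, with the coupling (\ref{T}). At large angular momentum, inner surface waves exist on their own except at resonances, and there the population oscillation follows (\ref{rabi}) with an exponentially long period. The results concern linear excitations of a nonrotating ring in the limit (\ref{regime}). They do not cover persistent currents or nonlinear vortex nucleation.

\end{document}
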